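\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\wri}{wr}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\rank}{rank}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\one{\mathbf 1}
\title{3-braid knots with minimal 4-genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the alternating 3-braid knots whose smooth 4-genus attains the signature bound, up to an amphichiral ambiguity already present in genus zero. This extends Lisca's theorem on slice 3-braid knots to every genus. The classification also covers many non-alternating 3-braids, as well as connected sums. As a consequence, a 3-braid closing to a quasi-alternating knot is quasipositive if and only if its slice-Bennequin inequality is sharp.
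\end{abstract}
\maketitle

\section{Introduction}

Sixty years after Murasugi~\cite{M1} proved the inequality
\[
|\sigma(K)|\leq 2g_4(K)
\]
between the signature and the smooth 4-genus of a knot, there are few families of knots for which one can say when it is an equality. For closed 3-braids, the two ends of the scale have been studied. At the upper end, Baader--Lewark--Misev--Tru\"ol~\cite{BLMT} list the 3-braid knots whose signature detects the Seifert genus. They show that these and the figure-eight knot are the only ones with maximal topological 4-genus. They also ask whether Levine--Tristram signatures give the topological 4-genus of all positive 3-braid knots, which Yanagida~\cite{Y} recently disproved. At the lower end, Lisca~\cite{L2} shows that every slice 3-braid knot lies in one of two families of ribbon knots or in a third family of amphichiral knots.

In this note, we treat all genera at once, in the smooth category. We will see that a surface in the 4-ball attaining the signature bound, however complicated, forces a factorization in the braid group.

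Let $B_3=\langle a,b\mid aba=bab\rangle$ and $\Delta=aba$. We write $\cl(\beta)$ for the closure of a braid and $\wri(\beta)$ for its writhe. A \emph{band} is a conjugate of $a$, and a product of bands is \emph{quasipositive}. A 3-braid is \emph{alternating} if it is a word in $a$ and $b^{-1}$. Let $\beta\mapsto\bar\beta$ be the automorphism that exchanges $a$ and $b^{-1}$; it takes a closure to its mirror image. Knots are oriented, $K^r$ is the reverse of $K$, and the positive trefoil has signature $-2$.

\begin{theorem}\label{thm:1}
Let $K$ be a knot that is the closure of a $3$-braid $\beta$. Set $m=-\sigma(K)$, and assume $0\leq m\leq\wri(\beta)$. If $2g_4(K)=m$, then $\beta$ is conjugate to one of the following:
\begin{enumerate}
\item a product of $m+2$ bands,
\item a product of $m$ bands, times $a^kca^{-k}c^{-1}$ with $k\geq1$ and $c\in B_3$,
\item a product of $m$ bands, times $w\bar w$ with $w\in B_3$.
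\end{enumerate}
Conversely, in cases \textup{(1)} and \textup{(2)}, $K$ bounds a ribbon surface of genus $m/2$, so that $2g_4(K)=|\sigma(K)|$. In case \textup{(3)}, $2g_4(K\#K^r)=|\sigma(K\#K^r)|$.
\end{theorem}

Up to mirror image, the hypothesis holds for all alternating 3-braids, all positive 3-braids, and all 3-braids of signature zero. For $m=0$ we recover Lisca's description of slice 3-braid knots, and the knots listed in \cite[Theorem~1.1]{BLMT} fall under case~(1).

Rudolph's slice-Bennequin inequality~\cite{R} states that $2g_4(\cl(\beta))\geq\wri(\beta)-2$ for $\beta\in B_3$. It is an equality for quasipositive braids. Whether sharpness characterizes quasipositivity is an open problem on any number of strands~\cite{EV,HIK}. See~\cite{BZ} for recent progress, and~\cite{IS} for the solution of its analogue for the Seifert genus. We obtain the following case.

\begin{corollary}\label{cor:sb}
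Let $K=\cl(\beta)$ be a $3$-braid knot with $\wri(\beta)+\sigma(K)\leq2$. This holds whenever $K$ is quasi-alternating. Then
\[
2g_4(K)=\wri(\beta)-2\quad\Longleftrightarrow\quad\beta\text{ is quasipositive.}
\]
\end{corollary}

This is a smooth counterpart to Lisca's theorem that a Stein fillable genus one open book with connected binding on an L-space has positive monodromy~\cite{L1}.

Theorem~\ref{thm:1} comes from a result about connected sums. Since the inverse of an alternating braid is conjugate to an alternating braid, that result also describes the cobordisms between alternating 3-braid knots that attain the signature bound.

\begin{definition}\label{def:fact}
Let $\beta_1,\dots,\beta_r$ be $3$-braids, each marked with a number $d_j\in\{0,1\}$. A \emph{cancelling factorization} consists of equations $\beta_j=\pi_j\gamma_j$, with each $\pi_j$ written as a product of positive powers of bands, such that the following hold.
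\begin{enumerate}[label=\textup{(\roman*)}]
\item If $d_j=1$, then $\gamma_j=1$.
\item The other $\gamma_j$ are partitioned into singletons and pairs. A singleton is conjugate to some $a^{-k}$ with $k\geq1$, or to some $w\bar w$. In a pair $(\gamma,\gamma')$, the braid $\gamma'$ is conjugate to $\gamma^{-1}$ or to $\bar\gamma$.
\item Counted with multiplicity, the exponents greater than $1$ in $\pi_1,\dots,\pi_r$ are the numbers $k>1$ of the singletons $a^{-k}$.
\end{enumerate}
The factorization is \emph{oriented} if the alternatives $w\bar w$ and $\bar\gamma$ are not used.
\end{definition}

\begin{theorem}\label{thm:2}
Let $K$ be a connected sum of knots $\cl(\beta_1),\dots,\cl(\beta_r)$, where $\beta_j$ is $\Delta^{2d_j}$ times an alternating $3$-braid and $d_j\in\{0,1\}$. Assume $\sigma(K)\leq0$.
\begin{enumerate}
\item If $2g_4(K)=|\sigma(K)|$, then the $\beta_j$ have a cancelling factorization.
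\item If they have an oriented cancelling factorization, then $2g_4(K)=|\sigma(K)|$.
\item If they have any cancelling factorization, then $2g_4(K\#K^r)=|\sigma(K\#K^r)|$.
\end{enumerate}
\end{theorem}

Two things are not achieved here. First, we do not decide which knots in case~(3) of Theorem~\ref{thm:1} attain the bound. For $m=0$, this is the family in which the slice-ribbon conjecture for 3-braid knots is still open; it contains both ribbon and non-slice knots~\cite{A+,Br,BK}. Our last assertion shows that no additive genus bound which ignores orientation can decide this case. Second, our method does not reach the braids with $0<m$ and $\wri(\beta)<m$; see Remark~\ref{rem:limit}.

The proofs start from Donaldson's theorem. The use of the Wu class is borrowed from Lisca~\cite{L2}. In corank zero, embeddings of the same cyclic lattices were classified by Lisca~\cite{L1,L2} and Simone~\cite{S}. Related matrices occur in Greene's work on unknotting number one~\cite{G} and in the theory of class VII surfaces~\cite{N,Dl}. What we add is a treatment of arbitrary corank and of any number of summands: we read the columns of the embedding as triangles and glue them into a surface, whose topology determines the factorization. The next section produces the embedding, and the third contains the proofs of the results above. The last section gives applications to concordances and clasps.

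\section{Wu matrices of 3-braids}\label{sec:wu}

A \emph{string} is a tuple of integers $x=(x_1,\dots,x_n)$ with $n\geq1$. Set
\[
\beta(x)=a^{x_1}b^{-1}a^{x_2}b^{-1}\cdots a^{x_n}b^{-1}.
\]
We write $\sim$ for conjugacy. The following is Murasugi's normal form~\cite{M2}, together with Erle's signature formula~\cite{E}.

\begin{theorem}[\cite{M2,E}]\label{thm:normal}
Let $K=\cl(\beta)$ be a $3$-braid knot. Then either $\beta\sim(ab)^k$ with $3\nmid k$, or $\beta\sim\Delta^{2d}\beta(x)$ with $d\in\Z$ and all $x_i\geq0$, not all zero. In the second case,
\begin{equation}\label{eq:erle}
\sigma(K)=2d-\wri(\beta)=n-4d-(x_1+\dots+x_n).
\end{equation}
\end{theorem}

A \emph{marked string} is a string $x$ together with $d\in\{0,1\}$. We associate with it the braid $\Delta^{2d}\beta(x)$ and the quadratic form
\begin{equation}\label{eq:form}
q(y)=\sum_{i=1}^nx_iy_i^2+\sum_{i=1}^{n-1}(y_i-y_{i+1})^2+\bigl(y_n-(-1)^dy_1\bigr)^2
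\end{equation}
on $\Z^n$. For a finite family of marked strings, $q$ denotes the orthogonal sum of their forms. We write $q(\cdot,\cdot)$ for the associated bilinear form, $e_i$ for standard basis vectors, and $\one$ for the vector with all entries equal to $1$.

\begin{definition}
A \emph{Wu matrix} for a family of marked strings is an integer matrix with one row $v_i\in\Z^N$ for each entry $x_i$ of each string, such that
\[
\Bigl|\sum_iy_iv_i\Bigr|^2=q(y)\ \text{ for all }y,\qquad\text{and}\qquad\sum_iv_i=\one .
\]
\end{definition}

The second condition says that every column has sum $1$. We allow $N=0$, and we allow negative entries $x_i$, so $q$ may be degenerate.

\begin{proposition}\label{prop:wu}
Consider a family of marked strings with non-negative entries, whose braids close to knots. Let $K$ be the connected sum of these knots. If $2g_4(K)=-\sigma(K)$, then the family has a Wu matrix.
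\end{proposition}

\begin{proof}
We first identify $q$ with a Goeritz form. Take one marked string. If $d=0$, use the diagram given by the word $\beta(x)$. If $d=1$, use that word with its last letter $b^{-1}$ replaced by $a^2ba^2=\Delta^2b^{-1}$. Colour white the region on the far side of the first strand, and the $n$ regions between the second and third strands. Attach the variable $0$ to the former and $y_1,\dots,y_n$ to the latter.

In the Goeritz form, a letter $a$ next to the $i$-th region contributes $y_i^2$. A letter $b^{\pm1}$ between the $i$-th and $l$-th regions contributes $\mp(y_i-y_l)^2$. Since $2y_1^2+2y_n^2-(y_n-y_1)^2=(y_n+y_1)^2$, the total is \eqref{eq:form} in both cases. It is positive definite: if $d=0$, some $x_i$ is positive, because the closure is a knot.

By Gordon--Litherland~\cite{GL}, the double cover of the 4-ball branched along the pushed-in black surface has this intersection form. Taking boundary connected sums, we get a 4-manifold $P$ with form $q$, whose boundary $Y$ is the double branched cover of $K$. Let $n$ now be the total length of the strings. Formula \eqref{eq:erle} gives
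\begin{equation}\label{eq:wunorm}
q(\one)=n-\sigma(K).
\end{equation}

Let $F\subset B^4$ be a connected oriented smooth surface of genus $g=g_4(K)$ with boundary $K$, and let $X$ be the double cover branched along $F$. Then $b_2(X)=2g$, and $X$ has signature $\sigma(K)=-2g$; see~\cite{KT}. So $X$ is negative definite. Its form is even. Indeed, the deck transformation $\tau$ acts as $-1$ on $H_2(X;\Q)$ and fixes the lift $\tilde F$ of $F$, so $\xi\cdot\tilde F=0$ for all $\xi\in H_2(X)$. Hence $-\xi\cdot\xi=\xi\cdot\tau\xi\equiv\xi\cdot\tilde F=0\pmod 2$.

The closed manifold $Z=P\cup_Y-X$ is positive definite. By Donaldson's theorem~\cite{Do}, its intersection lattice is the standard lattice $\Z^N$, where $N=n+2g$. Let $v_i\in\Z^N$ be the images of the basis vectors of $H_2(P)$, and let $u=\sum v_i$.

From \eqref{eq:form} we read off $q(y,\one)\equiv q(y)\pmod2$. Moreover, $u$ is orthogonal to $H_2(X)$, whose form is even. Thus $u\cdot z\equiv z\cdot z\pmod2$ for all $z$ in the image of $H_2(P)\oplus H_2(X)$. That image has odd index in $\Z^N$, since $H_1(Y)$ has odd order. So the congruence holds on all of $\Z^N$, and every coordinate of $u$ is odd. By \eqref{eq:wunorm}, $u\cdot u=N$. Hence every coordinate is $\pm1$, and after changing signs of basis vectors, $u=\one$.
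\end{proof}

The rows of a Wu matrix have a very restricted shape. Call an index $i$ of a marked string \emph{inner} if $d=0$ and $n\geq2$, or if $d=1$ and $1<i<n$.

\begin{lemma}\label{lem:rows}
If $i$ is inner, then the row $v_i$ of a Wu matrix has exactly one entry in $\{-1,2\}$, and its other entries are $0$ or $1$. If $i$ is not inner, all entries of $v_i$ are $0$ or $1$.
\end{lemma}

\begin{proof}
The sum of $t(t-1)$ over the entries $t$ of $v_i$ is
\[
v_i\cdot v_i-v_i\cdot\one=q(e_i)-q(e_i,\one).
\]
By \eqref{eq:form}, this equals $2$ if $i$ is inner, and $0$ otherwise.
\end{proof}

We need one operation on strings. Suppose $n\geq2$ and $x_i=-1$, with indices read cyclically. To \emph{contract} at $i$ means to delete $x_i$ and to lower each of $x_{i-1}$ and $x_{i+1}$ by one. If $n=2$, the remaining entry is lowered by two. Since $b^{-1}a^{-1}b^{-1}=a^{-1}b^{-1}a^{-1}$, contraction preserves the conjugacy class of $\beta(x)$.

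\begin{example}
The strings $(3,1)$ and $(1,1,1)$, with $d=0$, have the Wu matrices
\[
\begin{pmatrix}2&1&0&0\\-1&0&1&1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}-1&1&1\\1&-1&1\\1&1&-1\end{pmatrix}.
\]
Deleting the last three columns of the first matrix leaves a Wu matrix for $(2,-1)$, which contracts to $(0)$. So $\beta(3,1)$, whose closure is $6_2$, is conjugate to a product of three bands and $b^{-1}$. The columns of the second matrix will be the three triangles of a M\"obius band. This reflects the factorization $\beta(1,1,1)=w\bar w$ with $w=ab^{-1}a$.
\end{example}

\section{Proofs of main theorems}\label{sec:proofs}

We begin with the Wu matrices that cannot be simplified, and then reduce the general case to them. After that, we construct surfaces in the 4-ball from factorizations.

\begin{lemma}\label{lem:triangles}
Consider a family of strings, all with $d=0$ and of length at least two. Suppose it has a Wu matrix in which every column has two entries $1$, one entry $-1$, and no other non-zero entries. Then its braids have a cancelling factorization.
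\end{lemma}

\begin{proof}
Let $C$ be the graph that has one cycle for each string, with the indices of that string as vertices. A string of length two gives a double edge. For $i\neq l$, the number $-v_i\cdot v_l$ is the number of edges of $C$ between $i$ and $l$.

\emph{Gluing a surface.} For each column $e_p+e_{p'}-e_i$, take a triangle with corners labelled $p,p',i$. Call the side $pp'$ its \emph{base} and the other two sides its \emph{legs}. For $i\neq l$,
\[
v_i\cdot v_l=\#\{\text{bases labelled }il\}-\#\{\text{legs labelled }il\}.
\]
We can therefore glue every base to a leg, respecting labels and using each leg at most once, so that the remaining legs correspond bijectively to the edges of $C$. The result is a compact surface $S$. We call its unglued sides \emph{free}.

A boundary circle of $S$ gives a closed walk in $C$ that repeats no edge. Such a walk goes once around one of the cycles. Thus $\partial S$ is identified with $C$, and each label $i$ occurs at exactly one boundary vertex of $S$. It may also occur at interior vertices.

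Let $t_i$ be the number of corners at the boundary vertex labelled $i$. To a directed boundary circle with successive corner numbers $t_1,\dots,t_n$ we assign the \emph{boundary braid} $\beta(t_1-2,\dots,t_n-2)$. The total number of corners labelled $i$ is $v_i\cdot v_i=x_i+2$. Hence $x_i$ exceeds $t_i-2$ by the number of corners at interior vertices labelled $i$. Inserting $a^k$ into a word multiplies the braid by the $k$-th power of a band. So we obtain equations $\beta_j=\pi_j\gamma_j$, where $\gamma_j$ is the boundary braid of the $j$-th circle. Each interior vertex with $k$ corners contributes one $k$-th power of a band to one of the $\pi_j$, and there are no other factors.

\emph{Reading off the boundary braids.} Fix a component of $S$. Its dual graph has a vertex for each triangle and an edge for each gluing. Every gluing involves exactly one base, so this graph has as many edges as vertices. It is thus a cycle with trees attached. The cycle has length $f\geq2$, because the three sides of a triangle have different labels.

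A leaf of the dual graph is a triangle with two free sides. The vertex between these sides has a single corner. Removing the triangle contracts the string $(t_i-2)_i$ at that vertex, so it preserves the boundary braid up to conjugacy. It does not affect interior vertices, since all corners of the triangle lie on the boundary. Removing leaves repeatedly, we arrive at a closed strip of $f$ triangles, each with exactly one free side.

At a boundary vertex of the strip, the first and last corners are adjacent to free sides. Each of the others is opposite the free side of its triangle. So a boundary braid is obtained by walking along the circle, writing $b^{-1}$ for every free side and $a$ for every such opposite corner.

Cut the strip along one glued side, to get a row of $f$ triangles. Each triangle has its free side on the top or on the bottom of the row, and its opposite corner on the other. If the top spells the word $w$, then the bottom, read in the same direction, spells $\bar w$. On gluing back, there are three possibilities.
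\begin{itemize}
\item The top is joined to the bottom. The component is a M\"obius band without interior vertices. Orienting the row along the direction of its boundary circle, we find the boundary braid $w\bar w$.
\item The top and bottom close up separately, and both contain free sides. The component is an annulus without interior vertices. Orient the row along the direction of the top circle, so that this circle has boundary braid $w$. Depending on its direction, the bottom circle has boundary braid $\bar w$, or $\bar w$ read backwards. The latter equals $\Delta w^{-1}\Delta^{-1}$.
\item The top and bottom close up separately, and one of them contains no free side. That one becomes an interior vertex with $f$ corners. The component is a disc, and its boundary braid is $b^{-f}\sim a^{-f}$.
\end{itemize}
These cases give the singletons and pairs in Definition~\ref{def:fact}(ii). Condition (iii) holds because the interior vertices correspond bijectively to the discs, with $k=f$.
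\end{proof}

\begin{proposition}\label{prop:fact}
If a family of marked strings has a Wu matrix, then its braids have a cancelling factorization.
\end{proposition}

\begin{proof}
We use induction on the number of rows plus the number of columns. The empty family is trivial. Note that having a cancelling factorization depends only on the conjugacy classes of the marked braids. We distinguish four cases.

\emph{Case 1: some column is a basis vector $e_i$.} Deleting this column leaves a Wu matrix for the family with $x_i$ lowered by one. The old braid is a band times the new one, so we are done by induction.

\emph{Case 2: $x_i<0$ for some inner index $i$.} We have $v_i\cdot v_i=x_i+2$. By Lemma~\ref{lem:rows}, it follows that $x_i=-1$ and $v_i=-e_k$ for some column $k$. The products of $v_i$ with the other rows show that this column is $e_{i-1}-e_i+e_{i+1}$. Delete row $i$ and column $k$. The remaining columns still have sum $1$. The form of the new matrix is obtained from $q$ by substituting $y_i=y_{i-1}+y_{i+1}$. By the identity
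\[
-(s+t)^2+t^2+s^2=(s-t)^2-s^2-t^2,
\]
this is the form of the family contracted at $i$. The braids are unchanged up to conjugacy, so induction applies.

\emph{Case 3: some string with $d=0$ is $(0,\dots,0)$, say of length $k$.} Its braid is $b^{-k}$. If $k=1$, its row is zero. We delete that row, apply induction, and add $b^{-1}$ as a singleton.

Let $k\geq2$. The $k$ rows of this string have square $2$ and coordinate sum $0$, so each has one entry $1$ and one entry $-1$. Their entries $-1$ lie in $k$ different columns, since distinct rows have non-positive product. The rows add up to zero, so they are supported on these $k$ columns. They span a space of dimension $k-1$, which therefore consists of all vectors with sum zero on these columns.

Every other row is orthogonal to them, hence constant on these columns. By Lemma~\ref{lem:rows}, the constant is $0$ or $1$. As the columns have sum $1$, it is $1$ for exactly one row $v_i$. Delete the $k$ rows and the $k$ columns. What remains is a Wu matrix for the other strings, with $x_i$ lowered by $k$. By induction, their braids have a cancelling factorization. Restoring $x_i$ adds the $k$-th power of a band to one $\pi_j$, and we add $b^{-k}$ as a singleton.

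\emph{Case 4: none of the above applies.} A column has sum $1$ and is not a basis vector, so it has a negative entry. Let $\iota$ be the number of inner indices. By Lemma~\ref{lem:rows},
\begin{equation}\label{eq:count}
\rank q\ \leq\ N\ \leq\ \#\{\text{entries equal to }-1\}\ \leq\ \iota .
\end{equation}
We compare the rank and the number of inner indices for each string.
\begin{itemize}
\item If $d=0$ and $n\geq2$, the entries are non-negative and not all zero. So the rank is $n$, which is the number of inner indices.
\item If $d=0$ and $n=1$, then $x_1\neq0$. The rank is $1$, and no index is inner.
\item If $d=1$ and $n\leq2$, no index is inner. The rank is zero only for the strings $(-4)$ and $(-2,-2)$.
\item If $d=1$ and $n\geq3$, there are $n-2$ inner indices, and we claim that the rank is at least $n-1$. Let $y$ be a vector in the radical with $y_1=0$ and, without loss of generality, $y_2\geq0$. For $1<i<n$, the equation $q(y,e_i)=0$ reads
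\[
y_{i+1}-y_i=y_i-y_{i-1}+x_iy_i,
\]
where $x_i\geq0$. Hence $y_n\geq(n-1)y_2$. The equation $q(y,e_1)=0$ reads $y_n=y_2$. So $y_2=0$, and then $y=0$. Thus the radical has dimension at most one.
\end{itemize}
In each case the rank is at least the number of inner indices. So equality holds for every string, and throughout \eqref{eq:count}.

In particular, the strings with $d=1$ are $(-4)$ or $(-2,-2)$, and their rows are zero. Since $\Delta^2=(a^2b)^2$, their braids are
\[
\Delta^2a^{-4}b^{-1}=a^{-2}ba^2\qquad\text{and}\qquad\Delta^2(a^{-2}b^{-1})^2=1.
\]
Both are products of bands, so we may set $\gamma_j=1$ and discard these strings. The strings with $d=0$ have length at least two. Each of their rows has an entry $-1$, and thus no entry $2$. Each column has exactly one entry $-1$, and thus exactly two entries $1$. Lemma~\ref{lem:triangles} now completes the proof.
\end{proof}

In the converse direction, we use two standard facts. First, one saddle move turns $\cl(a^k\gamma)$ into a connected sum of $\cl(\gamma)$ and the torus link $T(2,k)$. The move closes up one of the two strands of the tangle $a^k$, and the sum is taken along the other; we may choose which. A second saddle move makes $T(2,k)$ a split summand.

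Second, let $-J$ denote the reversed mirror image of a link $J$, so that $-\cl(\gamma)=\cl(\gamma^{-1})$. The connected sum $J\#-J$ along corresponding components bounds a ribbon surface of Euler characteristic $1$. This surface is $T\times[0,1]\subset B^3\times[0,1]$, where $T$ is the tangle obtained by cutting $J$ open at one point.

\begin{proposition}\label{prop:surface}
Let $\beta_1,\dots,\beta_r$ be marked $3$-braids that close to knots and have a cancelling factorization. Let $K$ be the connected sum of their closures, and assume that $m=\sum_j(\wri(\beta_j)-2d_j)$ is non-negative. Then $g_4(K\#K^r)\leq m$. If the factorization is oriented, then $2g_4(K)\leq m$.
\end{proposition}

\begin{proof}
First suppose that the factorization is oriented, with $s$ singletons and $p$ pairs. Set $D=\sum d_j$, so that $r=D+s+2p$. Comparing writhes, we see that the factors of the $\pi_j$ consist of one $k$-th power for each singleton $a^{-k}$, including those with $k=1$, and $m+2D$ further bands.

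Starting from $K$, perform the following moves.
\begin{itemize}
\item Separate the $r$ summands, using $r-1$ saddles.
\item Remove the further bands, using $m+2D$ saddles.
\item Split off a link $T(2,k)$ for each of the $s$ powers, using $2s$ saddles.
\item Cap off the unknotted component of each $\cl(a^{-k})=T(2,-k)\sqcup O$, and the three components of each $\cl(1)$, using $s+3D$ discs.
\end{itemize}
This gives a connected oriented cobordism $F'$ from $K$ to a split union of $s+p$ links of the form $J\sqcup-J$. Its Euler characteristic is
\[
-(r-1)-(m+2D)-2s+(s+3D)=1-m-2(s+p).
\]

Place $F'$ in $B^4$ minus $2(s+p)$ disjoint open balls, with one of the links $\pm J$ on the boundary of each. Join each $J$ to its partner $-J$ by an arc in $F'$ that ends on corresponding components. Cutting a connected surface along an arc between different boundary circles leaves it connected. So we may choose the arcs disjoint, with connected complement.

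The union of two partner balls with a neighbourhood of their arc is a ball, whose boundary meets $F'$ in $J\#-J$. Inside it, replace $F'$ by the ribbon surface described above. Cutting along the arc raises the Euler characteristic by one, and so does adding the ribbon surface. We obtain a connected oriented surface with boundary $K$ and Euler characteristic $1-m$, as required.

Now let the factorization be arbitrary. The anti-automorphism $\rev(\beta)=\bar\beta^{-1}$ exchanges $a$ and $b$, and reverses the orientation of closures. Applying it and conjugating, we get a cancelling factorization of the braids $\rev(\beta_j)$, whose closures have connected sum $K^r$. We combine the two factorizations and pair their members anew. A singleton $w\bar w$ is paired with its reverse $(\bar ww)^{-1}\sim(w\bar w)^{-1}$. A pair $(\gamma,\bar\gamma)$ and its reverse $(\bar\gamma^{-1},\gamma^{-1})$ are regrouped as $(\gamma,\gamma^{-1})$ and $(\bar\gamma,\bar\gamma^{-1})$. The result is an oriented factorization for $K\#K^r$, to which the first part applies.
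\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Each $\beta_j$ is conjugate to the braid of a marked string with non-negative entries. So (1) follows from Propositions~\ref{prop:wu} and~\ref{prop:fact}. By \eqref{eq:erle}, the number $m$ in Proposition~\ref{prop:surface} is $-\sigma(K)$. That proposition and Murasugi's inequality give (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Assume $2g_4(K)=m$, and apply Theorem~\ref{thm:normal}. If $\beta\sim(ab)^k$, then $k>0$ because $\wri(\beta)\geq0$. This positive braid satisfies $2g_4(K)=\wri(\beta)-2$, so we are in case~(1).

Otherwise $\beta\sim\Delta^{2d}\beta(x)$, where $2d=\wri(\beta)-m\geq0$. The slice-Bennequin inequality gives $d\leq1$. So Theorem~\ref{thm:2} provides a cancelling factorization $\beta=\pi\gamma$. If $d=1$, then $\gamma=1$, and $\beta$ is a product of $\wri(\beta)=m+2$ bands. If $d=0$, then $\wri(\beta)=m$ and $\gamma$ is a singleton. For $\gamma\sim w\bar w$, we are in case~(3). For $\gamma\sim a^{-k}$, the braid $\pi$ is a product of $m$ bands and one $k$-th power of a band. We can move that power to the right, at the cost of conjugating other factors. This gives case~(2).

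We turn to the converse. In case~(1), $m+2$ saddle moves turn $K$ into the 3-component unlink. This gives a ribbon surface of Euler characteristic $1-m$.

In case~(2), $m$ saddle moves lead to $\cl(a^k\gamma)$ with $\gamma=ca^{-k}c^{-1}$. The link $\cl(\gamma)$ is $T(2,-k)\sqcup O$, and the component $O$ is a single strand of the braid. So at least one of the two strands entering $a^k$ belongs to $T(2,-k)$. One more saddle move therefore leads to $\bigl(T(2,k)\#T(2,-k)\bigr)\sqcup O$. This link bounds a ribbon surface of Euler characteristic $2$, so $K$ bounds one of Euler characteristic $1-m$. In both cases the surface is connected, since it has no closed components, and so its genus is $m/2$.

Case~(3) follows from Proposition~\ref{prop:surface} and Murasugi's inequality.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sb}]
For quasipositive braids, the equality is Rudolph's~\cite{R}. Conversely, if $2g_4(K)=\wri(\beta)-2$, then
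\[
-\sigma(K)\geq\wri(\beta)-2=2g_4(K)\geq|\sigma(K)|.
\]
So Theorem~\ref{thm:1} applies with $m=\wri(\beta)-2$, and the writhe excludes cases (2) and~(3). Finally, if $K$ is quasi-alternating, Baldwin's classification~\cite[Theorem~8.6]{Ba} shows that $|k|\leq2$ or $|d|\leq1$ in Theorem~\ref{thm:normal}. In either case, $\wri(\beta)+\sigma(K)\leq2$.
\end{proof}

\section{Concordances and clasps}\label{sec:appl}

Already in genus zero, Theorem~\ref{thm:2} says more than the classification of knots of finite order, because the summands may be different. Call a 3-braid \emph{exceptional} if it is conjugate to some $w\bar w$, or to some $a^pca^{-q}c^{-1}$ with $p,q\geq1$. Inverses of exceptional braids are exceptional.

\begin{corollary}
Suppose that a connected sum of knots $\cl(\beta_j)$ is smoothly slice, where the $\beta_j$ are alternating $3$-braids. Then the non-exceptional $\beta_j$ can be matched in pairs whose closures are mirror images up to orientation. In particular, if two alternating $3$-braids close to smoothly concordant knots, then these knots are isotopic up to orientation, or both braids are exceptional.
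\end{corollary}

\begin{proof}
Take a cancelling factorization. The total writhe is zero, so the number of factors in $\pi_1,\dots,\pi_r$ equals the number of singletons of the form $a^{-k}$. The closure of $a^{-k}$ is not a knot, so each such singleton needs a factor in its own $\pi_j$. It thus has exactly one, and all other $\pi_j$ are trivial. Consequently, singletons come from exceptional braids, and in a pair we have $\beta_j=\gamma_j$ for both members. The two members of a pair are either both exceptional or both non-exceptional. This proves the first claim. The second is the case of two summands.
\end{proof}

The method also keeps track of double points. The vectors of square two in the next proof are those used by Owens--Strle~\cite{OS}.

\begin{proposition}
Let $K=\cl(\beta)$ be a knot, where $\beta$ is $\Delta^{2d}$ times an alternating $3$-braid, $d\in\{0,1\}$, and $\sigma(K)=-2k\leq0$. Suppose that $K$ bounds a smoothly immersed disc in $B^4$ whose only singularities are $k$ transverse double points. Then $\beta$ is conjugate to a product of $k$ squares of bands, times a braid $\beta'$ of the following form:
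\begin{itemize}
\item a product of two bands, if $d=1$;
\item $a^lca^{-l}c^{-1}$ or $w\bar w$, if $d=0$.
\end{itemize}
In particular, $k$ crossing changes within $3$-braids turn $K$ into a ribbon knot or an amphichiral knot.
\end{proposition}

\begin{proof}
Replace a neighbourhood of each double point by a Hopf band, and use the resulting surface of genus $k$ in the proof of Proposition~\ref{prop:wu}. The double covers branched along the Hopf bands provide $k$ pairwise orthogonal vectors of square $2$ in $\Z^N$. They are orthogonal to all rows of the Wu matrix, and hence to $\one$. So they have the form $e_p-e_{p'}$, and their supports are disjoint.

We thus have $k$ disjoint pairs of equal columns. By Lemma~\ref{lem:rows}, equal columns have only entries $0$ and $1$, so they are basis vectors. Deleting a pair lowers one $x_i$ by two, which removes the square of a band. After $k$ such deletions, we have a Wu matrix for a braid $\beta'$ of writhe $2d$. Proposition~\ref{prop:fact} gives the stated forms, as in the proof of Theorem~\ref{thm:1}.
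\end{proof}

\begin{remark}\label{rem:limit}
Let us point out where the technique stops. It depends on \eqref{eq:wunorm}, which says that the Wu class is as short as a characteristic vector of $\Z^N$ can be. Suppose that $d<0$ and $\sigma(K)<0$, and take the form \eqref{eq:form} with the same parity of $d$. Then $q(\one)$ exceeds $n-\sigma(K)$ by a positive multiple of $8$. Coordinates other than $\pm1$ appear, and Lemma~\ref{lem:rows} is lost. If $d\geq2$, a surface attaining the slice-Bennequin bound has a double branched cover with $b_2^+=d-1$. So Donaldson's theorem does not apply to the remaining case of Corollary~\ref{cor:sb}.
\end{remark}

The gap between the two directions of Theorem~\ref{thm:1} consists of the factorizations whose triangles form a M\"obius band. We end with the question this leaves.

\begin{question}
Let $K$ be a knot in case \textup{(3)} of Theorem~\ref{thm:1} that does not also fall under case \textup{(2)}. When is $2g_4(K)=|\sigma(K)|$, and does $K$ then bound a ribbon surface of that genus?
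\end{question}

\end{document}
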